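\documentclass[a4paper,amsmath,amssymb]{revtex4}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\D{{\sf D}}
\def\P{{\sf P}}
\def\Q{{\sf Q}}

\begin{document}
\title{Directional emission from nonintegrable resonators at fixed deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The wave emitted by a slightly deformed circular potential well is found in the short-wavelength limit, with the deformation held fixed. For most resonances we prove that it is given by the WKB wave of a KAM torus, continued through the barrier. The relative error is $O(\hbar)$ in every direction, including the exponentially dark ones, and the decay rate follows with the same accuracy. The known emission formula, which is formal and requires the deformation to shrink with the wavelength, is recovered from the first-order term of a convergent series for the exponent.
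\end{abstract}
\maketitle

A slight deformation of a circular resonator can leave its internal rays almost unchanged and yet concentrate its emission in a few directions \cite{Lacey}. Creagh \cite{Creagh} explained this for a potential $V_0(r)+\eps V_1$. The escaping rays become slightly complex, and the intensity is multiplied by
\begin{equation}\label{old}
{\cal M}(\alpha)=\e^{-\eps K(\alpha)/\hbar},
\end{equation}
where $\alpha$ labels the ray and $K$ comes from first-order canonical perturbation theory. The method has since been extended to dielectric cavities \cite{CW} and their quality factors \cite{WC}. These treatments are formal. They are designed for $\eps=O(\hbar)$ and omit terms of order $\eps^2/\hbar$ from the exponent. They reach larger deformations only for the ellipse, because natural boundaries \cite{GP} are expected to obstruct the continuation of nonintegrable tori.

At fixed $\eps$ there is a second difficulty. Island chains couple a state to others that decay exponentially faster, an effect modelled by resonance-assisted tunnelling \cite{RAT} (see \cite{Shudo} for a recent review). Quasimodes on KAM tori \cite{quasi} cannot decide whether this matters, since their errors far exceed the emitted wave. Rigorous asymptotics of shape-resonance widths are known at the bottom of a well \cite{HS,FLM}. For highly excited states, Dalla Venezia and Martinez \cite{DM} obtain the exponent, but their hypothesis that the state reaches the edge of the well excludes the rotating states considered here.

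In this Letter both difficulties are overcome for $|\eps|\le\eps_0$, with $\eps_0$ independent of $\hbar$. If $V_1$ has finitely many angular harmonics, the natural boundary recedes as $\eps\to0$, and exact escaping rays exist. The main work is to show that the true resonant state follows them. We do this by proving that it decays in angular momentum, across all the island chains, faster than the barrier transmission grows.

We use the model of Ref.~\cite{Creagh},
\[
H=-\tfrac12\hbar^2\nabla^2+V_0(r)+\eps V_1,\qquad V_1=\sum_{|k|\le d}U_k(r)\e^{ik\chi},
\]
with $V_0$ and $V_1$ real and smooth on the plane. We make two assumptions for energies $E$ in a compact interval ${\cal E}$. Both are verified later for the potential studied in \cite{Creagh}.

(A) $V_0$ and the $U_k$ are holomorphic in a sector about $r>0$ and are $O(|r|^\mu)$ there at infinity, with $\mu\ge0$. There is a radius $r_b$ such that $V_0(r_b)>E$ and $2(E-V_0)-rV_0'\ge cr^\mu$ for $r\ge r_b$, with $c>0$. In $(0,r_b)$ the function $r^2(E-V_0)$ is positive on a single interval, where its only critical point is a nondegenerate maximum.

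An unperturbed torus with positive actions $J=(I,L)$ has energy $h_0(J)$, frequencies $(\omega,\Omega)$ and rotation number $\nu=\Omega/\omega$. Its squared radial momentum
\[
q(r)=2(h_0(J)-V_0(r))-L^2/r^2
\]
has three simple zeros, the caustics, ordered as $r_1<r_2<r_b<r_3$.

(B) The derivative of $T=J\cdot\nabla h_0$ along the curves $h_0=E$ does not vanish for $I,L>0$. Neither $\det h_0''$ nor the derivative of $\nu$ along these curves vanishes identically.

On a torus with angle variables $(\bar\theta,\bar\phi)$ we take $S=\int{\bf p}\cdot\d{\bf x}$ to be real and put $A=(2\pi)^{-1}|\partial(\bar\theta,\bar\phi)/\partial{\bf x}|^{1/2}$.

\medskip\noindent{\bf Theorem.} {\it Assume (A) and (B), and fix $R>\sup r_3$ and $\eta>0$. There are $\eps_0,\hbar_1>0$ such that the following holds for $|\eps|\le\eps_0$, $\hbar_0\le\hbar_1$ and all $\hbar\in[\hbar_0,2\hbar_0]$ outside a set of measure $\eta\hbar_0$.

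All but a fraction $\eta$ of the shape resonances $E=E_0-i\Gamma/2$ with $E_0\in{\cal E}$ form doublets attached to KAM tori with $I=(n+\frac12)\hbar$ and $L=\pm m\hbar$. The actions $S_\pm$ and amplitudes $A_\pm$ of these tori continue analytically to the circle $r=R$. Let $\psi$ be a Gamow-Siegert state of such a doublet, normalised in $r<r_b$, and let $\psi_+$ and $\psi_-$ be its parts of nonnegative and negative angular momentum. Then on $r=R$
\begin{equation}\label{main}
\psi_\pm=\big(c_\pm A_\pm+O(\hbar)\big)\,\e^{iS_\pm/\hbar},
\end{equation}
with constants satisfying $|c_+|^2+|c_-|^2=1$. For either sign with $|c_\pm|\ge\frac12$,
\begin{equation}\label{width}
\Gamma=\hbar\,(1+O(\hbar))\int_0^{2\pi}|A_\pm|^2\,\Re(\partial_rS_\pm)\,\e^{-2\Im S_\pm/\hbar}R\,\d\chi .
\end{equation}
The errors are uniform in $\chi$, in $\eps$ and in the state.}
\medskip

The proof has six steps and uses a large parameter $s$, the width of a complex strip in the polar angle. We fix the geometry first, then $s$, then $\eps_0$ and finally $\hbar_1$. The positive constants $c$ and $C_0$ may change from line to line but do not depend on $s$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $s$. Bounded losses of strip width occur finitely often and are absorbed by starting with a wider strip. Expansions in $\hbar$ are carried to order $N=12$.

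The first step is to construct the escaping rays. Let ${\cal A}$ be a finite union of small disjoint closed discs inside $\{I,L>0,\ h_0\in{\cal E}\}$, on which the last two quantities in (B) are nonzero. By analyticity the area omitted can be made as small as we wish. Let ${\cal D}$ be the set of $\nu$ with $|k\nu-k'|\ge\gamma/k^2$ for all integers $k\ge1$ and $k'$.

We use the KAM theorem in the following form \cite{KAM}. For small real $\eps$ there is a function $h_\eps$ near ${\cal A}$, equal to $h_0+O(\eps)$ in $C^3$. Whenever the frequencies $\nabla h_\eps(J)$ have ratio $\nu\in{\cal D}$, there is an invariant Lagrangian torus with these frequencies, actions $J$ and energy $E_*=h_\eps(J)$. At fixed frequencies its embedding is holomorphic in a fixed neighbourhood of the real angles and in a disc $|\eps|<\eps_1$. It is bounded and uniformly Lipschitz in the frequencies there, and is the unperturbed embedding at $\eps=0$.

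By induction in the perturbation series, the coefficient of $\eps^k$ in the embedding is a trigonometric polynomial of degree at most $kd$ in $\bar\phi$. Cauchy's estimate then bounds that term by a constant times $(2kd+1)(|\eps|\e^{sd}/\eps_1)^k$ for $|\Im\bar\phi|<s$. In this strip the torus therefore differs from the unperturbed one by $O(\eps)$, also in Lipschitz norm. Any natural boundary in $\bar\phi$ has receded to a distance of order $\ln(1/|\eps|)$, as is familiar for the standard map \cite{GP}.

Choose $x_0<r_2$ close to $r_2$, and a small angle $\vartheta>0$. Our path in the $r$ plane has three legs:
\begin{equation}\label{path}
x_0\ \to\ x_0\e^{i\vartheta}\ \to\ R\e^{i\vartheta}\ \to\ R .
\end{equation}
The first and third are circular arcs and the second is radial. At each real $r\ge x_0$, either $q<0$ or $(r^2q)'\ne0$. Together with (A), this shows that $r^2q\notin[0,\infty)$ on the ray $\arg r=\vartheta$, $|r|\ge x_0$, and that $\Im(r^2q)\ge c|r|^{2+\mu}$ far along it.

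Continue the branch $p=-\sqrt q$ from $x_0$, and put $\kappa=p\,\d r/\d t$, where $t$ is arc length. Then $\Im\kappa\le-c$ on the arcs and $\Im\kappa\ge c$ on the whole ray, and $p$ arrives at $R$ with the outgoing sign. The sheet $p_r<0$ of the perturbed torus is continued by solving
\[
\frac{\d\chi}{\d r}=\frac{p_\chi}{r^2p_r},\qquad
\frac{\d p_\chi}{\d r}=-\frac{\eps\,\partial_\chi V_1}{p_r}
\]
on the energy shell. Since $p\neq0$ on the path, the resulting map of $\chi$ is a bounded translation plus $O(\eps)$, and is invertible on a strip. Hence $S=\int p\,\d r+L\chi+O(\eps)$ continues holomorphically along (\ref{path}), and along any fixed extension of the ray, for $|\Im\chi|<s$. So do the solutions of the transport equations. This defines $S_\pm$ and $A_\pm$ at $r=R$.

The second step is to straighten each torus by a change of position coordinates, using the device of Ludwig \cite{Ludwig}. Parametrise the torus by $\chi$ and the unperturbed radial angle $\theta$, so that $r=r_0(\theta)+O(\eps)$. Here $r_0$ is even, with nondegenerate critical points at $0$ and $\pi$. The two sheets over a given position are therefore exchanged by a holomorphic involution $\iota:\theta\mapsto-\theta+O(\eps)$. Put
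\[
\varphi=\frac{S+S\circ\iota}{2L},\qquad X=\frac{S-S\circ\iota}{2}.
\]
On the two fold curves, $X$ equals $0$ and $\pi I$. It takes these values to third order, because $\partial_\theta S=p_r\partial_\theta r$ vanishes there and the deviation is odd under $\iota$. The corresponding function $X_0(\theta)$ of the unperturbed torus with the same actions takes the same values, to exactly third order, and has no other critical points. Taking cube roots near the folds, we can solve $X_0(\tilde\theta)=X$ for a holomorphic $\tilde\theta=\theta+O(\eps)$ that is odd under $\iota$.

The functions $x=r_0(\tilde\theta)$ and $\varphi$ are $\iota$-invariant, so they are holomorphic functions of position. They define a map $\Psi:(x,\varphi)\mapsto(r,\chi)$, real for real arguments, for $x$ in a fixed complex neighbourhood of $[r_1,r_2]$ and $|\Im\varphi|<s$. The construction depends analytically on the torus and gives the identity for an unperturbed one. Hence $\Psi-{\rm id}=O(\eps)$, also in Lipschitz norm with respect to $J$.

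In these coordinates the torus is $p_x^2=q(x)$, $p_\varphi=L$. The symbol of $H-E_*$ vanishes for both signs of $p_x$, so it has no cross term and equals
\begin{equation}\label{sep}
\tfrac12a\,\big[\,p_x^2-q(x)+b\,(p_\varphi^2-L^2)\,\big],
\end{equation}
where $a(x,\varphi)=1+O(\eps)$ and $b(x,\varphi)=x^{-2}+O(\eps)$.

The third step is to separate the wave equation near one torus. Put $g=L/\hbar$, $D=-i\partial_\varphi$ and $E=E_*+\hbar^2e$ with $e$ bounded. Let $\rho\,\d x\,\d\varphi$ be the area element. For $u=(\rho a)^{-1/2}\e^{ig\varphi}\hat u$, the equation $(H-E)u=0$ reads
\[
\hbar^2\hat u''+q\hat u=\hbar L(bD+Db)\hat u+\hbar^2(DbD+c_*-2e/a)\hat u ,
\]
where primes denote $x$ derivatives and $c_*(x,\varphi)$ is holomorphic and independent of $\hbar$. We try
\begin{equation}\label{ansatz}
\hat u=F_{\rm e}\,y+\hbar F_{\rm o}\,y',\qquad \hbar^2y''+qy=\hbar\lambda y,
\end{equation}
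with $\lambda$ constant. Regard $F=F_{\rm e}+ipF_{\rm o}$, with $p=\pm\sqrt q$, as a function on the torus. Every holomorphic function on the torus has this form, with $F_{\rm e}$ and $F_{\rm o}$ holomorphic in $(x,\varphi)$. Equating the coefficients of $y$ and $y'$ gives
\begin{equation}\label{transport}
2i({\cal V}+\tfrac12L\,\partial_\varphi b)F+\lambda F
=\hbar\big[(DbD+c_*-2e/a)F-F_{\rm e}''-ipF_{\rm o}''-2\lambda F_{\rm o}'\big],
\end{equation}
where ${\cal V}=p\,\partial_x+Lb\,\partial_\varphi$.

By (\ref{sep}), ${\cal V}$ is the Hamiltonian vector field divided by $a$. In the angles $\tilde\theta$ and $\tilde\phi=\bar\phi+\nu(\tilde\theta-\bar\theta)$ it equals $\omega_0(\partial_{\tilde\theta}+\nu\partial_{\tilde\phi})$, with $\omega_0=\partial_Ih_0(J)$. For each $j\in{\mathbb Z}-g$, Eq.~(\ref{transport}) is solved at leading order by
\[
F_0=(\partial_\varphi\tilde\phi)^{1/2}\e^{ij\tilde\phi},\qquad \lambda_0=2\nu\omega_0j .
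\]
At order $\hbar^k$ it prescribes $2i{\cal V}(F_k/F_0)+\lambda_k$ as a known periodic function. We take $\lambda_k$ to be the mean of that function and solve by Fourier series, using $\nu\in{\cal D}$. Since $|\tilde\phi-\varphi|\le C_0$, induction gives $|\lambda_k|+|\e^{-ij\varphi}F_k|\lesssim\e^{C_0|j|}$ in the strip for $k\le N$.

We restate this in Fourier space. Write $u=\sum u_l(x)\e^{il\varphi}$, $j=l-g$ and $Y=(u_l,\hbar u_l')_l$. The wave equation is a system $\D Y=0$, where $\D-\hbar\partial_x$ is a matrix. The equations for $y$, one for each $j$, form a similar operator $\D_0$ that is diagonal in $j$. Call a matrix \emph{admissible} if its $2\times2$ blocks are holomorphic in $x$ and satisfy
\[
|{\sf M}_{jj'}|\lesssim\e^{C_0(|j|+|j'|)-s|j-j'|}.
\]
For large $s$, products of a bounded number of admissible matrices are admissible.

The solutions (\ref{ansatz}) are the columns of a matrix $\P$ taking $(y_j,\hbar y_j')_j$ to $Y$. It is a polynomial in $\hbar$ with admissible coefficients. On each eigenvector $(1,ip)$ of $\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$, its leading coefficient acts by composition with $\varphi\mapsto\tilde\phi$ and multiplication by a nonvanishing function. The inverse operation is of the same kind. Splitting it into parts even and odd in $p$ gives an admissible inverse, holomorphic through the turning points. Let $\Q$ be the formal inverse of $\P$, truncated at order $N$. Then
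\begin{equation}\label{nf}
\D\P=\P\D_0+{\sf R}_1,\qquad \D_0\Q=\Q\D+{\sf R}_2,\qquad \P\Q=1+{\sf R}_3,
\end{equation}
where each $\hbar^{-N}{\sf R}_i$ is admissible.

The same recursion gives quasimodes when $J=\hbar(n+\frac12,m)$. Take $j=0$, and let $y$ be the Dirichlet eigenfunction with $n$ nodes on an interval slightly larger than $[r_1,r_2]$. By the Bohr-Sommerfeld rule, $\lambda$ has an expansion in $\hbar$ with $\lambda_0=0$ and coefficients smooth in $J$. We now remove the means by choosing the coefficients of $e$, which is possible because $1/a$ has nonzero mean. Cutting off in $x$ and normalising gives $u_+$, and we put $u_-=u_+^*$. These functions are orthogonal up to $O(\hbar^\infty)$, and
\begin{equation}\label{qm}
\|(H-E_{nm})u_\pm\|\lesssim\hbar^N,\qquad E_{nm}=h_\eps(J)+\hbar^2e(J,\hbar).
\end{equation}
We may take $e$ real, since $H$ is symmetric. It is a polynomial in $\hbar$ with coefficients Lipschitz in $J$, and we extend these to Lipschitz functions on ${\cal A}$.

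The fourth step is to show that most doublets are isolated. Resonances are the eigenvalues of $H$ on a contour that is real for $|r|\le r_b$ and joins the ray $\arg r=\vartheta$ inside the barrier. On this contour we use the norm $\|f\|_1^2=\|\hbar\nabla f\|^2+\|(1+|r|)^{\mu/2}f\|^2$ and its dual $\|f\|_{-1}$. Multiply $H-E$ by a smooth phase factor that equals $1$ until the contour joins the ray, and turns to $\e^{i(\pi/2+(2-c)\vartheta)}$ before the barrier ends. By (A), for small $\vartheta$ the real part of the product is coercive from just inside $r_b$ outwards.

Agmon's estimate now has the following standard consequences \cite{HS,CDKS}. In that outer region the norm of any $f$ is $\lesssim\|(H-E)f\|_{-1}+\e^{-c/\hbar}\|f\|$. The shape resonances agree within $O(\e^{-c/\hbar})$, counting multiplicity, with the eigenvalues of the Dirichlet operator $H_{\rm D}$ in $r<r_b$. Their states are holomorphic in $r$, satisfy $\|\psi\|_1\lesssim1$, and are exponentially small for real $r\in[r_b,R]$.

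We separate the $E_{nm}$ by varying a parameter and then count eigenvalues, as in \cite{AK,GH}. Let ${\cal D}'$ consist of those $\nu\in{\cal D}$ for which ${\cal D}$ fills at least three quarters of every interval with endpoint $\nu$. By the Hardy-Littlewood maximal inequality, its complement has measure $O(\gamma)$ per unit length. The derivative of $T$ along $(\Omega,-\omega)$ equals $-\omega^2J\cdot\nabla\nu$, so (B) makes $\nu$ vary at a nonzero rate along rays $J=\hbar(n+\frac12,m)$. For each label $(n,m)$, requiring $\nu\in{\cal D}'$ thus excludes a proportion $O(\gamma)$ of the values of $\hbar$.

By (B), the map $J\mapsto(h_\eps,T_\eps)$, with $T_\eps=J\cdot\nabla h_\eps$, is bi-Lipschitz on ${\cal A}$. For two distinct labels with actions $J,J'\in{\cal A}$ we have $|J-J'|\ge\hbar$. The difference $\delta E$ of their quasi-energies satisfies
\[
\frac{\d\,\delta E}{\d\hbar}=\frac{T_\eps(J)-T_\eps(J')}{\hbar}+O(\hbar).
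\]
Wherever $|\delta E|\le c\hbar_0$, the modulus of this derivative therefore lies between $c$ and $C_0/\hbar_0$. There are $O(1/\hbar_0)$ passages through that range, so $|\delta E|\le2\hbar^5$ on a set of measure $O(\hbar_0^4)$. Summing over the $O(\hbar_0^{-2})$ partners excludes a further proportion $O(\hbar_0)$ for each label.

At a given $\hbar$, the surviving labels have disjoint intervals $[E_{nm}-\hbar^5,E_{nm}+\hbar^5]$. By (\ref{qm}), each holds two eigenvalues of $H_{\rm D}$ within $O(\hbar^N)$ of its centre. Weyl's law gives $2\hbar^{-2}({\rm area}\{h_0\in{\cal E}\}+o(1))$ eigenvalues in ${\cal E}$ as $\eps,\hbar\to0$. On average over $\hbar$, the excess of this number over twice the number of survivors is an arbitrarily small fraction of it, if ${\cal A}$ and $\gamma$ are suitably chosen. The excess bounds the number of intervals that hold a third eigenvalue. Markov's inequality now gives the proportions in the theorem, with each retained interval holding exactly two eigenvalues.

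From now on $E$ and $\psi$ belong to such a doublet, and $E_*$ is the energy of its torus. Cut off any $f$ just inside $r_b$, apply the spectral theorem for $H_{\rm D}$, and use Agmon's estimate for the remainder. This gives
\begin{equation}\label{gap}
\|f\|_1\lesssim\hbar^{-5}\|(H-E)f\|_{-1}+\sum_\pm|\langle u_\pm,f\rangle| .
\end{equation}
In particular, $\|\psi-c_+u_+-c_-u_-\|_1\lesssim\hbar^{N-5}$ for suitable $c_\pm$.

The fifth step is to prove decay in angular momentum. It alternates gains at KAM tori with controlled losses between them, in the spirit of Ref.~\cite{FS}. Fix a small $w\le1$, independent of $s$. Let ${\cal G}$ be the closed set of real $g$, with $|g-m|\le w/\hbar$, for which $L=\hbar g$ labels one of our KAM tori at energy $E_*$. In this window $\d\nu/\d L$ varies by less than a factor of two. Since the torus $g=m$ has $\nu\in{\cal D}'$, the set ${\cal G}$ fills at least half of every subinterval of the window with endpoint $m$.

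Let $\beta(x)$ be a cutoff equal to $1$ near $[r_1,r_2]$ for all these tori. Outside a neighbourhood of its support, join each coordinate map to the identity with one fixed cutoff in $x$. The resulting global maps $\Psi_g$ are smooth in $x$ and holomorphic in the strip, and $\Psi_g-\Psi_{g'}=O(\eps\hbar|g-g'|)$. Let $\Psi$ be one of them or the identity, and write $\psi\circ\Psi=\sum u_l\e^{il\varphi}$. With $\sigma=s/2$, we measure the size of $\psi$ near $l=\pm g$ by
\[
B(g,\Psi)=\e^{-\sigma/\hbar}+\sup_l\e^{-\sigma||l|-g|}\|u_l\|_1,\qquad B_g=B(g,\Psi_g),
\]
where $\|u_l\|_1$ is the norm of $u_l\e^{il\varphi}$.

Changing coordinates costs little:
\begin{equation}\label{compare}
B(g,\Psi')\lesssim\e^{O(\|\Psi-\Psi'\|)/\hbar}B(g,\Psi).
\end{equation}
Here $\|\Psi-\Psi'\|$ is the $C^1$ norm in the strip. To see this, interpolate linearly between the maps with a parameter $t\in[0,1]$. Then $\partial_tu$ is the derivative of $u$ along a compactly supported vector field of size $O(\|\Psi-\Psi'\|)$. Eliminating $\hbar^2u''$ by the wave equation gives, in $L^2(\d x)$ over that support,
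\[
\|\partial_tY_l\|\lesssim\frac{\|\Psi-\Psi'\|}{\hbar}\sum_{l'}\e^{-s|l-l'|}(1+\hbar^2l'^2)\|Y_{l'}\| .
\]
The factor $1+\hbar^2l'^2$ is bounded for $||l'|-g|\le1/\hbar$. The other terms of the sum contribute $O(\e^{-\sigma/\hbar})$ after weighting, because $\|Y_{l'}\|\lesssim1$. Gronwall's inequality proves (\ref{compare}). For small $\eps$, the cost of passing from $\Psi_g$ to $\Psi_{g'}$ is therefore $\lesssim\e^{|g-g'|}$.

Crossing a torus gains much more. Let $g\in{\cal G}$, with $|g-m|$ above a large constant, and use the coordinates $\Psi_g$. We claim that when $|l|$ lies on the far side of $g$ from $m$,
\begin{equation}\label{cut}
\|u_l\|_1\lesssim\big(\e^{-\sigma||l|-g|}+\hbar+\e^{-|g-m|}\big)B_g .
\end{equation}
The idea is to cut $\psi$ at the torus, repair the cut, and apply (\ref{gap}).

Let $\Pi$ project on $j=l-g>0$. If ${\sf M}$ is admissible, $[\Pi,{\sf M}]$ connects only indices on opposite sides of zero, for which $|j-j'|=|j|+|j'|$. Since $\|Y_l\|\lesssim B_g\e^{\sigma|j|}$, the components of $[\Pi,{\sf M}]Y$ are $\lesssim B_g\e^{-(s-C_0)|j|}$. Admissible matrices preserve bounds of this form. Put $\Xi=[\Pi,\Q]Y$. Using (\ref{nf}), $\D Y=0$ and $[\Pi,\D_0]=0$, we find
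\[
\D(\Pi Y+\P\Xi)=\P[\Pi,{\sf R}_2]Y-{\sf R}_3[\D,\Pi]Y+{\sf R}_1\Xi=O(\hbar^NB_g).
\]
Define $f_g$ as $\Pi u$ plus the first component of $\beta\P\Xi$.

The remaining errors in $(H-E)f_g$ are commutators of the same kind, restricted to the support of $1-\beta$. They are also $O(\hbar^NB_g)$, because on that set
\begin{equation}\label{agmon}
\|u_l\|_1\lesssim\hbar^N\e^{(\sigma+1)|j|}B_g .
\end{equation}
This is immediate for $|j|>\ln^2\hbar$. For the other modes, consider $\sum_{|j|\le\ln^2\hbar}\e^{-(\sigma+1)|j|}u_l\e^{il\varphi}$. It has norm $O(B_g)$ and solves the weighted, truncated equation with a source $O(\hbar^\infty B_g)$. The off-diagonal part of that equation is $O(\eps)$. Since $\hbar l=L+o(1)$, its diagonal part, with the phase factor above, is coercive away from $[r_1,r_2]$. Agmon's estimate, with a weight rising from $1$ near $[r_1,r_2]$ to $\hbar^{-N}$ on the support of $1-\beta$, proves (\ref{agmon}).

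Construct $f_{-g}$ in the same way from the modes $l<-g$, using the time-reversed torus, which has the same coordinates. Put $f=f_g+f_{-g}$ if $g>m$, and $f=u-f_g-f_{-g}$ if $g<m$. Then $\|(H-E)f\|_{-1}\lesssim\hbar^NB_g$. Moreover $f$ consists of the far-side modes of $u$ and a correction with modes $\lesssim\e^{-\sigma||l|-g|}B_g$.

It remains to bound the overlaps in (\ref{gap}). Passing from $\Psi_m$ to $\Psi_g$ shifts the arguments of $y$ and $\e^{\pm im\varphi}$ by $O(\eps\hbar|g-m|)$ throughout the strip. The modes of $\rho u_\pm$ are therefore $\lesssim\e^{|g-m|-s|l\mp m|}$, apart from an exponentially small error in $L^2$ from the cutoff. Hence
\[
|\langle u_\pm,f\rangle|\lesssim(\hbar+\e^{-|g-m|})(\|f\|_1+B_g).
\]
Absorbing the term in $\|f\|_1$ on the left of (\ref{gap}) gives $\|f\|_1\lesssim(\hbar+\e^{-|g-m|})B_g$, which proves (\ref{cut}).

For $g'\in{\cal G}$ beyond $g$, Eqs.~(\ref{compare}) and (\ref{cut}) give
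\[
B_{g'}\lesssim\e^{|g'-g|}\Big[\big(\e^{-\sigma|g'-g|}+\hbar+\e^{-|g-m|}\big)B_g+\e^{-\sigma/\hbar}\Big].
\]
Fix a large constant $\Delta$ and move away from $m$ in either direction. Let $g_0$ be the first point of ${\cal G}$ at distance at least $\sigma\Delta$, and $g_{i+1}$ the first at least $\Delta$ beyond $g_i$. For small $\hbar$, iteration gives
\[
B_{g_i}\lesssim\e^{|g_i-m|}\big(\e^{-\sigma\Delta\,i/2}+\e^{-\sigma/\hbar}\big),\qquad i=0,1,\dots
\]
Given $l$ in the window, let $g_i$ be the last point of this sequence not beyond $l$. The density property of ${\cal G}$ implies $\frac12|l-m|\le\sigma\Delta+(i+1)\Delta$. If there is no such point, $|l-m|$ is bounded. Now (\ref{cut}) gives $B(l,\Psi_{g_i})\lesssim B_{g_i}$, and (\ref{compare}) yields
\begin{equation}\label{decay}
B(l,\Psi_m)\lesssim\e^{(2-\sigma/4)|l-m|}\le\e^{-\sigma|l-m|/5},\qquad|l-m|\le w/\hbar .
\end{equation}

We also need a cruder bound for the polar modes $\psi_l(r)$ at complex $r$. Returning to polar coordinates in (\ref{decay}) costs $\e^{O(\eps)/\hbar}$. The part of $\psi$ with $||l|-m|>w/\hbar$ has a source only at the window edges and is almost orthogonal to $u_\pm$, so (\ref{gap}) bounds it too. With $\sigma_1=\sigma/6$ and $W_l=\exp[\sigma_1\min(||l|-m|,w/\hbar)]$, we obtain $\sum W_l^2\|\psi_l\|_1^2\lesssim\e^{1/\hbar}$.

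In the variables $(\arg r,\chi)$ the Schr\"odinger equation is hyperbolic. Its potential term is at most $C_0/\hbar^2$ in the weighted norm once $|\eps|\e^{\sigma_1d}\le1$. The energy inequality along arcs, followed by the mean value property in $r$, gives
\begin{equation}\label{crude}
\sum_lW_l|\psi_l(r)|\lesssim\e^{C_0/\hbar}
\end{equation}
on compact subsets of $|\arg r|\le2\vartheta$, $r\neq0$.

Let $\psi^\sharp$ be the sum of the polar modes with $|l-m|\le w/\hbar$. For real $\chi$ it differs from $\psi_+$ by $O(\e^{(C_0-\sigma_1w)/\hbar})$. For $|\Im\chi|\le\sigma_1/2$, Eq.~(\ref{crude}) gives
\begin{equation}\label{sharp}
|\e^{-iS/\hbar}\psi^\sharp|\lesssim\e^{C_0/\hbar},\qquad
|\e^{-iS/\hbar}(H-E)\psi^\sharp|\lesssim\e^{(C_0-\sigma_1w/2)/\hbar},
\end{equation}
where $S=S_+$. For large $s$, the truncation errors are thus negligible even in comparison with the emitted wave.

The sixth step is to carry the solution along (\ref{path}). We use the coordinates $\Psi_m$ on the first leg, and interpolate to polar coordinates near the start of the second. On the first leg let $U$ be the quasimode $u_+$ without its cutoff. At the end of that leg $y$ is a single dominant WKB wave, so $U$ has an expansion $\e^{iS/\hbar}\sum\hbar^kA_k$. By the normalisation of $u_+$, $A_0$ equals $A_+$ up to a constant of modulus $1+O(\hbar)$, which we absorb in $c_+$. On the other legs let $U$ be this expansion, truncated and continued by the transport equations. Throughout, $(H-E)U=O(\hbar^N)\e^{iS/\hbar}$.

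On each leg, $v=\e^{-iS/\hbar}(\psi^\sharp-c_+U)$ satisfies
\begin{equation}\label{veq}
\hbar v_{tt}+2i\kappa(t)v_t=(a_0+a_1\hbar D)v_t+(b_0+b_1D+b_2\hbar D^2)v+O(\hbar^{N-1}).
\end{equation}
The coefficients are holomorphic in the strip, with $a_i=O(|\eps|+\hbar)$ and $|b_i|\le C_0$. No term of order $v/\hbar$ appears, because $S$ solves the eikonal equation exactly.

We use weights that correspond to a shrinking strip, as in the Cauchy-Kovalevskaya theorem \cite{Nir}. Put $\langle j\rangle=1+|j|$ and $\ell(t)=\ell_0-\Lambda t\ge1$. For the Fourier modes of $v$ on a given leg, define
\[
M_0=\sup\e^{\ell(t)\langle j\rangle}|v_j|,\qquad
M_1=\sup\e^{\ell(t)\langle j\rangle}|\partial_tv_j|/\langle j\rangle ,
\]
with suprema over $t$ and $\langle j\rangle\le w_1/\hbar$. The constants $\Lambda$, $\ell_0$ and $w_1\le w$ will not depend on $s$. By (\ref{sharp}), all higher modes are then $O(\hbar^\infty)$ in these weights when $s$ is large. After weighting and division by $\langle j\rangle$, the right side of (\ref{veq}) is at most $C_0M_0+O(|\eps|+\hbar)M_1+O(\hbar^2)$.

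The initial data are $O(\hbar^2)$ in these norms. Indeed, let $Z$ be the vector of a mode of $\psi-c_+u_+-c_-u_-$ and its derivative $\hbar\partial_x$, near $x_0$. Then $\|Z\|\lesssim\hbar^{N-5}$, while (\ref{decay}) and the equation give $\|Z\|+\hbar\|Z'\|\lesssim\e^{-\sigma|j|/5}$. Therefore
\[
|Z(x_0)|^2\lesssim\|Z\|(\|Z\|+\|Z'\|)\lesssim\hbar^{6}\e^{-\sigma|j|/5},
\]
and forming $v_t$ costs one power of $\hbar$. The contributions of $u_-$ and $\psi-\psi^\sharp$ to these modes are negligible, by holomorphy in the strip and (\ref{crude}).

On an arc, integrate (\ref{veq}) for $v_t$ forwards. The kernel is at most $\hbar^{-1}\e^{-2c(t-t')/\hbar}$ and the weight decreases. Then integrate $v_t$ to obtain $v$. The two integrations give
\begin{equation}\label{close}
M_1\le C_0M_0+O(\hbar^2),\qquad M_0\le M_1/\Lambda+O(\hbar^2).
\end{equation}
Choosing $\Lambda=2C_0$ shows that $M_0$ and $M_1$ are $O(\hbar^2)$.

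On the radial leg the wave decays, so $v_t$ must be integrated backwards. Let $t_1$ correspond to $R\e^{i\vartheta}$, and put $\Sigma(t)=\int_0^t\Im\kappa$. Extend the ray to a fixed $t_2$ with $\Sigma(t_2)\ge3|\Sigma(t_1)|+6$, making the extension longer than the third leg, and set $\ell(t_2)=1$. For $t>t_1$, include the extra factor $\exp[-\frac32(\Sigma(t)-\Sigma(t_1))/\hbar]$ in the weights. At $t_2$ we are on the scaling contour, where $\psi^\sharp$ and its derivative are polynomially bounded in $1/\hbar$. The weighted value of $v_t$ there is consequently $O(\hbar^\infty)$.

The backward kernel, multiplied by the ratio of the weights, is at most
\[
\hbar^{-1}\exp\Big[-\frac{\Sigma(t')-\Sigma(t)}{2\hbar}+\Lambda\langle j\rangle(t'-t)\Big]
\le\hbar^{-1}\e^{-c(t'-t)/4\hbar},\qquad t'>t,
\]
provided that $w_1\le c/4\Lambda$. We still integrate $v$ forwards, so (\ref{close}) holds again. Treating the three legs in turn shows that $v$ and $v_t$ are $O(\hbar^2)$ at $r=R$. This proves (\ref{main}) for $\psi_+$, with the corresponding formula for its radial derivative. The proof for $\psi_-$ is the same.

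Finally, Green's identity for $\psi^\sharp$ on $r\le R$ gives
\[
\Gamma\,\|\psi^\sharp\|^2=\hbar^2\,\Im\int_0^{2\pi}\psi^{\sharp*}\partial_r\psi^\sharp\,R\,\d\chi ,
\]
up to the negligible truncation error. Since $\|\psi^\sharp\|^2=|c_+|^2+O(\hbar)$, Eq.~(\ref{width}) follows and the theorem is proved.

The relation to (\ref{old}) is now simple. At fixed frequencies $S$ is holomorphic in $\eps$, so its perturbation series converges. Its first-order term satisfies $\dot S_1=-V_1$ along unperturbed rays, apart from a shift of the actions that adds a constant to $\Im S$. This is the equation solved in Ref.~\cite{Creagh}. On $r=R$ we therefore have
\[
2\,\Im S={\rm const}+\eps K(\alpha)+O(\eps^2).
\]
For the states in the theorem, this proves (\ref{old}) with relative error $O(\hbar+|\eps|+\eps^2/\hbar)$ when $\eps^2\le\hbar$. Equations (\ref{main}) and (\ref{width}) remain accurate from there up to $|\eps|=\eps_0$.

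We illustrate the result with the example of Ref.~\cite{Creagh}, $V_0=-(r^2-1)^2$ and $V_1=r\cos\chi$. Assumption (A) holds with $\mu=4$ on sufficiently short intervals in $-1<E<0$, if $r_b$ is just inside the outer edge of the barrier. Averaging $r^4$ over harmonic orbits gives
\[
h_0=-1+2(2I+L)-\tfrac18\big[3(2I+L)^2-L^2\big]+O(|J|^3),
\]
so that $\nu=\frac12+L/16+\cdots$. By analyticity this verifies the second part of (B).

For the first part, the virial theorem gives $E+1=\frac34T+\langle r^2\rangle$. The radial motion is $r^2=\frac23+\frac12\wp$, where the Weierstrass invariants $g_2$ and $g_3-16L^2$ depend only on $E$. The classical differential equations for the periods give, for the time average $\bar\wp$,
\[
(g_2^3-27g_3^2)\,\frac{\partial\bar\wp}{\partial g_3}=-\big(3g_2\bar\wp^2+9g_3\bar\wp+\tfrac14g_2^2\big).
\]
The quadratic on the right has discriminant $-3(g_2^3-27g_3^2)$, which is negative because the three caustics are real and distinct. Hence $\partial T/\partial L\ne0$ at fixed $E$, as required.

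The function $K$ has a closed form in this example. With $z_\pm=r\e^{\pm i\chi}$ and $t$ now denoting time,
\[
S_1(t)=-\frac12\sum_\pm\frac{1}{\e^{\pm2\pi i\nu}-1}\int_t^{t+2\pi/\omega}z_\pm\,\d t' .
\]
On an escaping ray the contour passes just above one simple pole of $z_\pm$, where the ray reaches infinity in a direction $\chi_\infty$. Since $\dot r\sim\sqrt2r^2$, the residue is $-\e^{\pm i\chi_\infty}/\sqrt2$. The principal values have a real sum, and the half residues give
\[
K=2\,\Im S_1=-\frac{\pi\sin(\chi_\infty-\pi\nu)}{\sqrt2\,\sin\pi\nu}.
\]

For every small fixed $\eps\ne0$, then, $\Im S$ has a single minimum on $r=R$, and it is nondegenerate. The ray through that point is real. Each running wave is emitted as one Gaussian beam around this ray, with angular width of order $(\hbar/|\eps|)^{1/2}$. Laplace's method in (\ref{width}) gives
\[
\Gamma=\hbar^{3/2}R\,|A|^2\,\partial_rS\,\Big(\frac{\pi}{\Im\partial_\chi^2S}\Big)^{1/2}\e^{-2\Im S/\hbar}\,\big(1+O(\hbar/|\eps|)\big),
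\]
evaluated at the minimum. This has the form proposed by Wilkinson for tunnel splittings \cite{Wilk} and adapted to resonators by White and Creagh \cite{WC}. Here it is proved at fixed deformation, without assuming integrability.

In summary, exact complex rays govern the emission and lifetime of most states of a weakly deformed well, however short the wavelength. Island chains interrupt the decay in angular momentum, but they occupy too little of the energy shell to affect these states. The theorem does not describe the exceptional states, such as those in island chains or at close avoided crossings. We have not estimated $\eps_0$, so we make no claim about the particular deformations simulated in Refs.~\cite{Creagh,WC}. Sharp dielectric boundaries, and perturbations with infinitely many harmonics, remain to be treated.

\end{document}
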